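\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EF}[2]{\mathrm{EF}^{+#1}_{-#2}}

\title{Truthful Lotteries with Bounded Envy for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible goods among $n$ agents with additive valuations, with no money and no goods discarded. The mechanism must be truthful in expectation, and every outcome of its lottery must be nearly envy-free. \citet{bu2024} achieve envy-freeness up to $O(\sqrt n)$ goods, and it has been open whether the number of goods can be made independent of $n$. We show that it can, at the cost of an arbitrarily small multiplicative loss. For every $\eps>0$ we give a mechanism, exactly truthful in expectation, with the following guarantee in every outcome: after adding \emph{one} good to her own bundle and removing $\mathrm{poly}(1/\eps)$ goods from another's, each agent values her bundle at least $1-\eps$ times as much as the other. In particular, an agent for whom every good is worth at most a $\mathrm{poly}(\eps)$ fraction of her proportional share is always $(1-\eps)$-envy-free. We also show that mechanisms whose marginals ignore the reports, such as the $O(\sqrt n)$ mechanism, need $\Omega(\log n)$ goods even with the multiplicative loss. Our main tool is a truthful market without money that sells almost all of every good that has a positive price.
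\end{abstract}

\section{Introduction}\label{sec:intro}

Envy-freeness is the standard test of a fair division: nobody should prefer another agent's bundle to her own. Indivisible goods make it unattainable, but only barely, since some allocation is always envy-free up to a single good \citep{lipton2004,budish2011}. This guarantee is the same for two agents and for a million.

In practice the valuations have to be elicited, and then much less is known. No deterministic truthful mechanism that allocates all goods bounds envy by a fixed number of goods, even for two agents \citep{amanatidis2017,bu2024}. Lotteries help. \citet{bu2024} give mechanisms that are truthful in expectation and whose every outcome is envy-free up to one good for two agents, and up to one added and one removed good for three. For $n$ agents, however, their bound is $O(\sqrt n)$ goods, which says nothing when the bundles are smaller than that. For share-based fairness, a guarantee independent of $n$ was obtained recently \citep{ma2026}. This leaves a basic question: can a truthful mechanism bound envy by a number of goods that does not grow with the number of agents?

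We prove that it can, provided that bundles are compared up to a factor $1-\eps$, for any $\eps>0$. Only the fairness guarantee is relaxed. Truthfulness is exact, all goods are allocated, and the guarantee holds with probability one, for all additive valuations and all $n$ and $m$. As usual, we first choose the probability with which each agent gets each good, and then a lottery with these \emph{marginals}. Incentives depend on the first step alone.

\subsection{Our Results and Techniques}

\noindent\textbf{Limitations of Fixed Marginals.}
The simplest route to truthfulness is to give every good to every agent with probability $1/n$, and to use the reports only to correlate these events. The $O(\sqrt n)$ mechanism works this way. In Section~\ref{sec:fixed} we show that any mechanism with fixed marginals has to add or remove $\Omega(\log n)$ goods, even if it may also lose a factor $3/4$. The reason is that, among many bundles, a typical agent finds one that consists entirely of goods she likes. She must then receive almost only goods she likes. A bound independent of $n$ therefore forces the marginals to be close to efficient on some instances.

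\medskip
\noindent\textbf{A Truthful Market that Sells Almost Everything.}
Market prices are a natural way to obtain such marginals. They also help with rounding, because a bundle is not envied as long as its price is right. The partial allocation mechanism of \citet{cole2013} makes the market outcome truthful, but it does so by withholding up to a $1-1/e$ fraction of each bundle. We cannot discard these goods, and spreading them evenly brings back the problem of fixed marginals.

In Section~\ref{sec:market} we regularize the market so that every agent's bundle shrinks by almost exactly the \emph{same} factor $1/e$, at every profile. We can then multiply all bundles by almost $e$, which does not affect incentives. Two regularizers achieve this together: a nearly homogeneous penalty on concentrated bundles, and a supply curve on the last small fraction of each good. What remains has a small total price, and we give it to a random agent who is left out of the market.

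\medskip
\noindent\textbf{From Prices to Every Outcome.}
In Section~\ref{sec:rounding} we round the marginals. There are about $n^2$ envy constraints, and each share of a good occurs in about $n$ of them. However, an agent's value for a good, suitably scaled, is at most its price plus a surplus that is quadratic in her own share of it. The price is common to all agents. The surpluses, apart from a few goods per agent, have a small sum over \emph{all} agents. This is the situation in which Beck--Fiala rounding has an error independent of $n$. The result is Theorem~\ref{thm:main}: in every outcome, for all agents $i,j$,
\[
 v_i(A_i\cup Q)\ \ge\ (1-\eps)\,v_i(A_j\setminus T)
 \qquad\text{for some $Q,T$ with } |Q|\le 1,\ |T|\le \mathrm{poly}(1/\eps).
\]

\noindent\textbf{What We Do Not Prove.}
We do not resolve the case $\eps=0$, and in particular we do not decide whether truthfulness is compatible with envy-freeness up to one good for three or more agents. Our guarantee does not imply the $O(\sqrt n)$ bound, which has no multiplicative loss and adds no good. Our polynomial in $1/\eps$ has a large degree, which we have not optimized. Finally, the mechanism uses exact optima of convex programs, and we make no claim about its running time.

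\subsection{Related Work}\label{sec:related}

The work closest to ours is \citet{bu2024}, whose model and notation we follow. Earlier, \citet{lipton2004} and \citet{caragiannis2009} bounded the envy of a uniformly random assignment with high probability, and \citet{mossel2010} gave truthful mechanisms for goods that are very small relative to the number of agents. \citet{connor2026} extend the $O(\sqrt n)$ bound to values of both signs. These bounds all deteriorate as $n$ grows. For random valuations, truthful mechanisms that are envy-free or nearly so with high probability are studied by \citet{manurangsi2017} and \citet{garg2025}.

A parallel line of work concerns shares. \citet{babaioff2022} asked which guarantees a truthful lottery can give in every outcome. \citet{babaioff2026} obtained a $\Theta(1/\log n)$ fraction of the maximin share, and \citet{ma2026} improved this to $1/6$. Such a guarantee does not bound the envy in an outcome, since it places no upper limit on the other bundles. Without incentives, \citet{aziz2024} combine envy-freeness in expectation with envy-freeness up to one good in every outcome.

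Our proof uses several known ideas. Maximizing the sum of logarithms of utilities yields market prices \citep{eisenberg1959}. Charging VCG payments in logarithms, by shrinking bundles, is due to \citet{cole2013}. Handing the proceeds to a randomly excluded agent goes back to \citet{green1979}. Rounding a market equilibrium gives envy-freeness up to one added and one removed good \citep{barman2019,aziz2024}, though not truthfully. Our rounding lemma combines the argument of \citet{beck1981}, in its marginal-preserving form \citep[see][]{bansal2019}, with the prefix constraints of \citet{budish2013}. The new ingredients are the pair of regularizers that equalizes the payments, and the resulting decomposition of values into a price and a sparse surplus.

\section{Model}\label{sec:model}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ goods. Agent $i$ has a private valuation $v_i\in\R_{\ge0}^M$ and values a set $A\subseteq M$ at $v_i(A)=\sum_{g\in A}v_{ig}$. We use the same notation for the sum of any other vector over a set, and write $\one$ for the all-ones vector. An \emph{allocation} is a partition $(A_i)_{i\in N}$ of $M$. A \emph{fractional allocation} is a family of vectors $x_i\in\R^M_{\ge0}$ with $\sum_i x_i=\one$.

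A \emph{mechanism} maps reported valuations to a lottery over allocations. Its \emph{marginals} are the fractional allocation $x_{ig}=\Pr[g\in A_i]$, so the expected value of agent $i$ is $v_i\cdot x_i$.

\begin{definition}[Truthfulness in Expectation]
A mechanism is \emph{truthful} if $v_i\cdot x_i(v_i,v_{-i})\ge v_i\cdot x_i(v_i',v_{-i})$ for every agent $i$ and all $v_i,v_i',v_{-i}$.
\end{definition}

The next definition is that of \citet{bu2024} when $\alpha=1$.

\begin{definition}[Bounded Envy]
An allocation is $\alpha$-$\EF{a}{b}$ if for all agents $i,j$ there are sets $Q,T\subseteq M$ with $|Q|\le a$ and $|T|\le b$ such that $v_i(A_i\cup Q)\ge\alpha\, v_i(A_j\setminus T)$. A mechanism is $\alpha$-$\EF{a}{b}$ if, at every profile, every allocation in the support of its lottery is.
\end{definition}

The body of the paper gives the constructions and the reasons they work. Complete proofs are in the appendices.

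\section{Mechanisms with Fixed Marginals}\label{sec:fixed}

A mechanism has \emph{fixed marginals} if $x$ does not depend on the reports. Every such mechanism is truthful, and its lottery may still depend on the reports in an arbitrary way. This freedom is not enough.

\begin{proposition}[Fixed Marginals Need Logarithmically Many Goods]\label{prop:lower}
Let $n$ be sufficiently large, $k=\lfloor\frac12\log_2n\rfloor$ and $m=kn$. For every mechanism with fixed marginals there is a profile of $0/1$ valuations, with $v_i(M)\ge m/3$ for all $i$, such that the following holds. If all outcomes at this profile are $\frac34$-$\EF{a}{b}$, then $a+b\ge k/12$.
\end{proposition}

To see why, let each agent like a random half of the goods. However the goods are divided, most agents see $k$ goods that they like in a single bundle. These agents need about $3k/4$ liked goods themselves, whereas fixed marginals give them $k/2$ on average. The proof is in Appendix~\ref{app:fixed}.

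\section{The Value of Prices: The Fractional Case}\label{sec:market}

In this section we construct the marginals. Fix $\delta\in(0,1/100]$ and put
\[
 \kappa=\delta^2,\qquad \rho=\delta^6/16,\qquad
 \|w\|=\frac1\rho\Big(\sum_{g\in M}|w_g|^3\Big)^{1/3}\quad(w\in\R^M).
\]
A bundle with $\|w\|\le1$ contains at most a $\rho$ fraction of each good.

\medskip
\noindent\textbf{The Two Regularizers.}
The \emph{concentration penalty} of a bundle $w$ is
\[
 R(w)=H(\|w\|)+\kappa\|w\|^3,\qquad
 H(t)=\begin{cases}t^3/(3\kappa^2),&0\le t\le\kappa,\\ t-2\kappa/3,&t\ge\kappa.\end{cases}
\]
On the unit ball, $R$ is within $O(\kappa)$ of the norm. It differs from the norm in being flat at the origin and strictly convex, and we need both properties. The \emph{supply cost} of selling a fraction $\ell\in[0,1)$ of a good is
\[
 \Psi(\ell)=\int_0^\ell\psi,\qquad
 \psi(\ell)=\Big(\frac{r}{1-r}\Big)^2\quad\text{with}\quad r=\frac{\max\{\ell-1+\delta,\,0\}}{\delta}.
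\]
Thus the first $1-\delta$ of each good is free, and $\Psi(\ell)\to\infty$ as $\ell\to1$.

\begin{definition}[Regularized Market]\label{def:market}
Let $S$ be a set of agents with nonzero reports. Let $y=(y_i)_{i\in S}$ maximize
\[
 F_S(y)=\sum_{i\in S}\big(\ln(v_i\cdot y_i)-R(y_i)\big)-\sum_{g\in M}\Psi(\ell_g),
 \qquad \ell=\sum_{i\in S}y_i,
\]
subject to $y_i\ge0$, $v_i\cdot y_i>0$ and $\ell_g<1$. Let $W(S)$ be the maximum, with $W(\emptyset)=0$. Define the utilities $u_i=v_i\cdot y_i$, the \emph{prices} $p_g=\psi(\ell_g)$ and the \emph{surpluses} $s_i=\nabla R(y_i)$. The \emph{payment} of agent $i$ and the bundle that she receives are
\[
 \pi_i=W(S\setminus\{i\})-W(S)+\ln u_i,\qquad z_i=e^{1-4\kappa-\pi_i}\,y_i .
\]
\end{definition}

The optimum behaves like a market equilibrium in which every agent has a budget of one.

\begin{lemma}[Equilibrium Conditions]\label{lem:kkt}
The maximizer exists and is unique. For all $i\in S$ and $g\in M$,
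\[
 u_is_{ig}\le v_{ig}\le u_i(p_g+s_{ig}),\qquad
 p\cdot y_i+s_i\cdot y_i=1,\qquad \|y_i\|\le1 .
\]
\end{lemma}

The payment $\pi_i$ is the externality that agent $i$ imposes on the rest of the objective. It consists of her penalty $R(y_i)$ and her effect on the other agents and the supply. Since $R$ is nearly homogeneous, the first part is nearly $s_i\cdot y_i$. Since her shares are small, the supply curve keeps her from moving the prices much, and the second part is nearly $p\cdot y_i$. These two quantities add up to exactly one.

\begin{lemma}[Everyone Pays Almost the Same]\label{lem:pay}
For every profile and every $i\in S$ we have $1-4\kappa\le\pi_i\le1$. Hence $z_i=c_iy_i$ with $1-4\kappa\le c_i\le1$, and $\sum_iz_i\le\one$.
\end{lemma}

It remains to allocate the unsold fractions.

\begin{definition}[Market Marginals]\label{def:marginals}
Let $S$ be the set of all agents with nonzero reports. For $h\in N$, run the regularized market on $S\setminus\{h\}$. Let $z^h_j$ be the bundle of agent $j\ne h$ in that market, with $z^h_j=0$ if $j\notin S$, and let $q^h=\one-\sum_{j\neq h}z^h_j$ be the leftover. The \emph{market marginals} are
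\[
 x_j=\frac1n\Big(q^j+\sum_{h\ne j}z_j^h\Big),\qquad j\in N .
\]
\end{definition}

\begin{lemma}[Truthfulness]\label{lem:truthful}
The market marginals form a fractional allocation, and every mechanism with these marginals is truthful.
\end{lemma}

The marginals mix $n$ markets, each with its own prices. For the rounding we need one price vector that describes the whole mixture. The next lemma shows that the prices of the market on all of $S$ will do, although that market is never used to allocate anything.

\begin{lemma}[One Price Vector Suffices]\label{lem:prices}
Suppose that $n\ge\delta^{-3}$. Let $\ell,p,u_i,s_i$ refer to the market on $S$, and let $\lambda_i=s_i\cdot(\one-\ell)/n\ge0$. For all $i\in S$ and $j\in N$, the market marginals satisfy
\[
 v_i\cdot x_i\ge(1-9\delta+\lambda_i)\,u_i,\qquad
 (p+s_i)\cdot x_j\le1+11\delta+\lambda_i,\qquad
 p\cdot x_j\le2 .
\]
\end{lemma}

The term $\lambda_i$ is the surplus of agent $i$ on an equal share of the unsold goods. It can be large when there are many free goods, but it appears in both comparisons and so does no harm. Appendix~\ref{app:market} contains the proofs for this section.

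\section{Bounded Envy in Every Outcome}\label{sec:rounding}

We now turn the marginals into a lottery. Each agent has a set of goods that are too large to be treated as small errors, and we round these along her preference order. On the other goods we approximately preserve a family of linear functions, which we call \emph{tests}.

\begin{lemma}[Rounding]\label{lem:round}
Let $x$ be a fractional allocation, and let $K_j\subseteq M$ for each $j\in N$. Let $\mathcal F$ be a finite family of tests $f\in\R_{\ge0}^{N\times M}$ such that $f_{jg}=0$ whenever $g\in K_j$, and $\sum_{f\in\mathcal F}f_{jg}\le\Lambda$ for all $j,g$. There is a lottery with marginals $x$ in which every allocation satisfies:
\begin{enumerate}
\item[(i)] $\big|\sum_j f_j(A_j)-\sum_jf_j\cdot x_j\big|\le2\Lambda$ for every $f\in\mathcal F$;
\item[(ii)] $|A_j\cap K_j|\le x_j(K_j)+1$ for every $j$;
\item[(iii)] for every $j$ there is $Q\subseteq K_j$ with $|Q|\le1$ and $v_j\big((A_j\cap K_j)\cup Q\big)\ge\sum_{g\in K_j}v_{jg}x_{jg}$.
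\end{enumerate}
\end{lemma}

For agent $j$ we take $K_j$ to be the expensive goods together with the goods of which she holds a large share in the market on $S$. Her budget and the bound $\|y_j\|\le1$ ensure that she gets few of these. The tests record the price of her bundle, her own value for it, and the surplus of every agent on it. Surpluses are quadratic in shares, and the shares of a good sum to at most one. This is why we can take $\Lambda=4\delta$ for every $n$. When $n$ is bounded in terms of $\delta$, fixed marginals suffice.

\begin{theorem}[Truthfulness with Envy Independent of $n$]\label{thm:main}
For every $\eps\in(0,1)$ there is $C(\eps)=O(\eps^{-51})$ such that, for all $n$ and $m$, some truthful mechanism allocates all goods and is $(1-\eps)$-$\EF{1}{C(\eps)}$.
\end{theorem}

When goods are small, nothing has to be added or removed. The hypothesis below concerns one agent only, and the other valuations are arbitrary.

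\begin{corollary}[Small Goods]\label{cor:small}
Suppose that agent $i$ values every good at most $\frac{\eps}{C(\eps)+1}\cdot\frac{v_i(M)}{n}$. Then every outcome of the mechanism of Theorem~\ref{thm:main} satisfies $v_i(A_i)\ge(1-2\eps)\,v_i(A_j)$ for all $j$.
\end{corollary}

In the profile of Proposition~\ref{prop:lower}, every good is worth an $O(1/\log n)$ fraction of each agent's proportional share, and yet fixed marginals cannot guarantee $\frac34$-envy-freeness. By Corollary~\ref{cor:small}, a small constant fraction is enough once the marginals respond to the reports. The proofs are in Appendix~\ref{app:rounding}.

\section{Conclusion}\label{sec:conclusion}

Up to a factor $1-\eps$, a truthful lottery can bound envy by a constant number of goods, however many agents take part. This requires marginals that depend on the reports, and a market in which everyone makes nearly the same payment provides them. It remains open whether the factor $1-\eps$ or the added good can be dropped, and what the best dependence on $\eps$ is.

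\appendix

\section{Omitted Details from Section~\ref{sec:fixed}}\label{app:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Draw the values $v_{ig}$ independently and uniformly from $\{0,1\}$. Fix an allocation $A$ and cut each bundle into as many disjoint blocks of $k$ goods as possible. The number of blocks is
\[
 \sum_j\big\lfloor |A_j|/k\big\rfloor\ge\frac{kn-(k-1)n}{k}=\frac nk .
\]
An agent values all goods of a given block with probability $2^{-k}\ge n^{-1/2}$, independently across blocks and agents. So the probability that at least $n/10$ agents value no block at $k$ is at most $2^n\exp(-n^{3/2}/(10k))$. There are $n^{kn}$ allocations. By a union bound, with probability $1-o(1)$, in \emph{every} allocation at least $0.9n$ agents value some bundle at $k$ or more.

By Hoeffding's inequality, $v_i(M)\ge m/3$ for all $i$ with probability $1-o(1)$. Let $x$ be the fixed marginals. The sum $\sum_iv_i\cdot x_i$ has mean $kn/2$, so by Markov's inequality it is at most $0.6kn$ with probability at least $1/6$. For large $n$, some profile has all three properties.

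Suppose that all outcomes at this profile are $\frac34$-$\EF{a}{b}$. An agent $i$ who values some bundle at $k$ or more has $v_i(A_i)\ge\frac34(k-b)-a\ge\frac34k-(a+b)$. Summing over these agents and taking expectations gives $0.9n\big(\frac34k-(a+b)\big)\le0.6kn$, that is, $a+b\ge k/12$.
\end{proof}

\section{Omitted Details from Section~\ref{sec:market}}\label{app:market}

We first record the properties of the two regularizers.

\begin{lemma}[The Concentration Penalty]\label{lem:R}
Let $y,w\in\R^M_{\ge0}$ and $s=\nabla R(y)$.
\begin{enumerate}
\item[(a)] $0\le s_g\le 2y_g^2/(\kappa^2\rho^3)$ for every $g$.
\item[(b)] $R(w)\ge\|w\|-\kappa$ and $R(w)\ge R(y)+s\cdot(w-y)+\kappa\|w-y\|^3$.
\item[(c)] If $s\cdot y\le1$, then $\|y\|\le1$, $\ s\cdot y-3\kappa\le R(y)\le s\cdot y$, and $|s\cdot d|\le(1+3\kappa)\|d\|$ for all $d\in\R^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\|y\|$. The function $H$ is convex, with $H'(t)=\min\{t^2/\kappa^2,1\}$. Therefore
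\begin{equation}\label{eq:grad}
 s_g=\big(\min\{\kappa^{-2},t^{-2}\}+3\kappa\big)\,\frac{y_g^2}{\rho^3},
 \qquad s\cdot y=tH'(t)+3\kappa t^3,
\end{equation}
where the minimum is $\kappa^{-2}$ if $t=0$. This gives (a).

The first part of (b) holds because $H$ lies above its tangent $t-2\kappa/3$. For the second part, $H(\|\cdot\|)$ is convex, and for $\alpha,\beta\ge0$,
\[
 \alpha^3-\beta^3-3\beta^2(\alpha-\beta)=(\alpha-\beta)^2(\alpha+2\beta)\ge|\alpha-\beta|^3 .
\]
Apply this to each coordinate of the term $\kappa\|\cdot\|^3$.

For (c), if $t>1$ then \eqref{eq:grad} gives $s\cdot y\ge t>1$, so $t\le1$. Next, $s\cdot y-R(y)=\big(tH'(t)-H(t)\big)+2\kappa t^3$, and the bracket lies in $[0,2\kappa/3]$. Finally, H\"older's inequality gives $\sum_gy_g^2|d_g|/\rho^3\le t^2\|d\|$. By \eqref{eq:grad}, $|s\cdot d|\le(H'(t)+3\kappa t^2)\|d\|\le(1+3\kappa)\|d\|$.
\end{proof}

For $\ell,\ell'\in[0,1)^M$ and $p_g=\psi(\ell_g)$, define
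\[
 D(\ell',\ell)=\sum_g\big(\Psi(\ell'_g)-\Psi(\ell_g)-p_g(\ell'_g-\ell_g)\big).
\]
This is nonnegative because $\Psi$ is convex.

\begin{lemma}[The Supply Cost]\label{lem:Psi}
If $0\le w\le\ell$, $\|w\|\le1$ and $p\cdot w\le1$, then $D(\ell-w,\ell)\le\kappa$.
\end{lemma}

\begin{proof}
The function $\psi$ is convex and continuously differentiable on $[0,1)$. With $r$ as in its definition, $\sqrt{p_g}=r/(1-r)$ and $1+\sqrt{p_g}=1/(1-r)$. Hence
\[
 \psi'(\ell_g)=\frac{2r}{\delta(1-r)^3}=\frac2\delta\sqrt{p_g}\,(1+\sqrt{p_g})^2\le\frac4\delta\big(p_g^{1/2}+p_g^{3/2}\big).
\]
By convexity, $p_g-\psi(\ell_g-t)\le t\,\psi'(\ell_g)$ for $0\le t\le w_g$. Integrating over $t$ and summing over $g$,
\[
 D(\ell-w,\ell)\le\frac2\delta\sum_gw_g^2\big(p_g^{1/2}+p_g^{3/2}\big).
\]
By Cauchy--Schwarz, $\sum_gw_g^2p_g^{1/2}\le(p\cdot w)^{1/2}(\sum_gw_g^3)^{1/2}\le\rho^{3/2}$. Since $w_g\le\rho$ and $p_gw_g\le1$, we also have $\sum_gw_g^2p_g^{3/2}\le\sqrt\rho\sum_g(p_gw_g)^{3/2}\le\sqrt\rho$. Thus $D(\ell-w,\ell)\le4\sqrt\rho/\delta=\kappa$.
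\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
The domain is nonempty, bounded and convex. The function $F_S$ is continuous and strictly concave on it, and tends to $-\infty$ when some $v_i\cdot y_i\to0$ or some $\ell_g\to1$. So it has a unique maximizer. Only the constraints $y_{ig}\ge0$ can bind there, and the first-order conditions read
\begin{equation}\label{eq:kkt}
 v_{ig}/u_i\le p_g+s_{ig},\qquad\text{with equality if }y_{ig}>0 .
\end{equation}
If $s_{ig}>0$ then $y_{ig}>0$ by Lemma~\ref{lem:R}(a), so $v_{ig}\ge u_is_{ig}$ in all cases. Multiplying \eqref{eq:kkt} by $y_{ig}$ and summing over $g$ gives $p\cdot y_i+s_i\cdot y_i=1$. In particular $s_i\cdot y_i\le1$, so Lemma~\ref{lem:R}(c) applies to $y_i$ and gives $\|y_i\|\le1$.
\end{proof}

The next lemma measures how the market changes when one agent leaves. With $y,p$ taken from the market on $S$, define for $j\in S$ and $w\ge0$ with $v_j\cdot w>0$
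\[
 L_j(w)=\ln(v_j\cdot w)-R(w)-p\cdot w,\qquad \Gamma_j(w)=L_j(y_j)-L_j(w).
\]
Concavity of the logarithm, Lemma~\ref{lem:R}(b) and \eqref{eq:kkt} give
\begin{equation}\label{eq:strong}
 \Gamma_j(w)\ge(p+s_j-v_j/u_j)\cdot(w-y_j)+\kappa\|w-y_j\|^3\ge\kappa\|w-y_j\|^3 .
\end{equation}

\begin{lemma}[Removing One Agent]\label{lem:gap}
Let $h\in S$, let $y^h$ be the maximizer for $S\setminus\{h\}$, and let $\ell^h=\sum_jy_j^h$. Put
\[
 G_h=\sum_{j\in S\setminus\{h\}}\Gamma_j(y^h_j)+D(\ell^h,\ell).
\]
Then $0\le G_h\le\kappa$ and $\pi_h=R(y_h)+p\cdot y_h-G_h$.
\end{lemma}

\begin{proof}
Let $y'$ be feasible for $S\setminus\{h\}$, with sum $\ell'$. Adding and subtracting $p\cdot\ell'$ gives
\[
 F_{S\setminus\{h\}}(y')=\sum_{j\in S\setminus\{h\}}L_j(y'_j)+\sum_g\big(p_g\ell'_g-\Psi(\ell'_g)\big).
\]
The same identity holds for $F_S(y)=W(S)$, with the first sum over $S$. Subtracting one from the other,
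\[
 F_{S\setminus\{h\}}(y')=W(S)-L_h(y_h)-\Big[\sum_{j\in S\setminus\{h\}}\Gamma_j(y'_j)+D(\ell',\ell)\Big].
\]
So $y^h$ minimizes the bracket, which is nonnegative. The feasible choice $y'_j=y_j$ makes the bracket equal to $D(\ell-y_h,\ell)$, and this is at most $\kappa$ by Lemmas~\ref{lem:kkt} and~\ref{lem:Psi}. Hence $0\le G_h\le\kappa$. Taking $y'=y^h$ gives $\pi_h=\ln u_h-L_h(y_h)-G_h=R(y_h)+p\cdot y_h-G_h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
By Lemmas~\ref{lem:kkt} and~\ref{lem:R}(c),
\begin{equation}\label{eq:cost}
 1-3\kappa\le R(y_i)+p\cdot y_i\le1 .
\end{equation}
Lemma~\ref{lem:gap} now gives $1-4\kappa\le\pi_i\le1$. Thus $c_i=e^{1-4\kappa-\pi_i}$ lies in $[e^{-4\kappa},1]\subseteq[1-4\kappa,1]$, and $\sum_iz_i\le\ell\le\one$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truthful}]
By Lemma~\ref{lem:pay} every $q^h$ is nonnegative, and $\sum_jx_j=\one$ by construction. The leftover $q^i$ does not depend on the report of agent $i$. It therefore suffices to show that truthful reporting maximizes $v_i\cdot z_i$ in any one market. We may assume $v_i\ne0$. A zero report yields the empty bundle, so consider a nonzero report $v_i'$.

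Let $S'\ni i$ be the set of participants, and let $y'$ and $z'_i$ be the maximizer and her bundle under this report. If $v_i\cdot y_i'=0$, she gets no value. Otherwise, let $F_{S'}$ and $W(S')$ refer to her \emph{true} valuation. The optimal value under her report is $F_{S'}(y')-\ln(v_i\cdot y_i')+\ln(v_i'\cdot y_i')$. Substituting this into her payment gives
\[
 \ln(v_i\cdot z_i')=1-4\kappa-W(S'\setminus\{i\})+F_{S'}(y')
 \le1-4\kappa-W(S'\setminus\{i\})+W(S').
\]
The right side does not depend on her report, and it is attained by $v_i'=v_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Fix $h\in N$. If $h\notin S$, set $y_h=0$, $y^h=y$ and $\ell^h=\ell$. In either case, Lemma~\ref{lem:gap} and \eqref{eq:strong} give
\begin{equation}\label{eq:gaps}
 \Gamma_j(y_j^h)\le\kappa\ \ (j\in S\setminus\{h\}),\qquad
 D(\ell^h,\ell)\le\kappa,\qquad
 \sum_{j\in S\setminus\{h\}}\|y^h_j-y_j\|^3\le1 .
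\end{equation}
Lemmas~\ref{lem:kkt} and~\ref{lem:pay}, applied to the market on $S\setminus\{h\}$, give $\|y^h_j\|\le1$ and $z^h_j=c^h_jy^h_j$ with $1-4\kappa\le c_j^h\le1$.

\medskip
\noindent\emph{Step 1: the market bundles.}
Let $j\in S\setminus\{h\}$, $w=y^h_j$ and $c=p\cdot w+\|w\|$. By \eqref{eq:cost}, $L_j(y_j)\ge\ln u_j-1$. By Lemma~\ref{lem:R}(b), $L_j(w)\le\ln(v_j\cdot w)-c+\kappa$. Since $\Gamma_j(w)\le\kappa$, we get
\[
 \ln(v_j\cdot w/u_j)\ge c-1-2\kappa .
\]
On the other hand, \eqref{eq:kkt} and Lemma~\ref{lem:R}(c) give $v_j\cdot w/u_j\le(1+3\kappa)c$. Hence $c-1-\ln c\le5\delta^2$. The left side is at least $(c-1)^2/(2\max\{c,1\})$, so $|c-1|\le4\delta$. It follows that $v_j\cdot w\ge e^{-4\delta-2\kappa}u_j\ge(1-5\delta)u_j$. For every $i\in S$, using Lemma~\ref{lem:R}(c) again,
\begin{equation}\label{eq:bundles}
 v_j\cdot z^h_j\ge(1-4\kappa)(1-5\delta)u_j,\qquad
 (p+s_i)\cdot z^h_j\le(1+3\kappa)(1+4\delta)\le1+5\delta .
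\end{equation}

\noindent\emph{Step 2: the price of the leftover.}
Let $P=p\cdot\one$. A good with positive price has $\ell_g>1-\delta$, so
\[
 (1-\delta)P\le p\cdot\ell=\sum_{j\in S}p\cdot y_j\le n .
\]
Since $\psi$ is nondecreasing and vanishes on $[0,1-\delta]$, we have $\Psi(\ell_g)\le\delta p_g$. Also $\Psi(\ell_g^h)\ge0$. Therefore $\kappa\ge D(\ell^h,\ell)\ge p\cdot(\ell-\ell^h)-\delta P$, which gives $p\cdot\ell^h\ge(1-2\delta)P-\kappa$. As $q^h\le\one-\ell^h+4\kappa\one$,
\begin{equation}\label{eq:leftprice}
 p\cdot q^h\le(2\delta+4\kappa)P+\kappa\le3\delta n .
\end{equation}

\noindent\emph{Step 3: the surplus on the leftover.}
We have
\[
 q^h-(\one-\ell)=y_h+\sum_{j\in S\setminus\{h\}}(y_j-y^h_j)+\sum_{j\in S\setminus\{h\}}(1-c^h_j)\,y^h_j .
\]
By \eqref{eq:gaps} and H\"older's inequality, $\sum_j\|y_j-y_j^h\|\le n^{2/3}$. So the right side has norm at most $1+n^{2/3}+4\kappa n$, which is at most $(2\delta+4\kappa)n$ because $n\ge\delta^{-3}$. By Lemma~\ref{lem:R}(c), for every $i\in S$,
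\begin{equation}\label{eq:leftsurplus}
 \big|s_i\cdot q^h/n-\lambda_i\big|\le(1+3\kappa)(2\delta+4\kappa)\le3\delta .
\end{equation}

\noindent\emph{Step 4: averaging over $h$.}
Recall that $z^h_j=0$ for $j\notin S$. Inequalities \eqref{eq:bundles}--\eqref{eq:leftsurplus} give
\[
 (p+s_i)\cdot x_j\le(1+5\delta)+3\delta+(\lambda_i+3\delta),\qquad
 p\cdot x_j\le(1+5\delta)+3\delta\le2 .
\]
Finally, $v_i\ge u_is_i$ by Lemma~\ref{lem:kkt}, and $q^i\ge0$. Hence
\[
 \frac{v_i\cdot x_i}{u_i}\ge\Big(1-\frac1n\Big)(1-4\kappa)(1-5\delta)+\frac{s_i\cdot q^i}{n}
 \ge(1-6\delta)+(\lambda_i-3\delta).\qedhere
\]
\end{proof}

\section{Omitted Details from Section~\ref{sec:rounding}}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Order each $K_j$ by nonincreasing $v_j$. We run a random walk on fractional allocations, starting at $x$. At the current point $x'$, call an entry \emph{floating} if it is not an integer. Let $k_1$ be the number of floating entries $(j,g)$ with $g\in K_j$, and let $k_2$ be the number of other floating entries. Call a test \emph{heavy} if its coefficients on the floating entries sum to more than $2\Lambda$.

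Suppose that $k_1+k_2>0$. We look for a nonzero direction, supported on the floating entries, that preserves three kinds of quantities.
\begin{itemize}
\item \emph{The total of each good.} A good with a floating entry has at least two, so this imposes at most $(k_1+k_2)/2$ nontrivial equations.
\item \emph{Each sum $x'_j(I)$ that is an integer, where $I$ is a prefix of $K_j$.} Consecutive such prefixes, starting with the empty one, delimit disjoint segments with integer sums, and it suffices to preserve these sums. A segment with a floating entry has at least two, so this imposes at most $k_1/2$ equations.
\item \emph{The value of each heavy test.} The coefficients of all tests on the floating entries sum to at most $\Lambda k_2$. So there are fewer than $k_2/2$ heavy tests if $k_2>0$, and none if $k_2=0$.
\end{itemize}
There are thus fewer equations than unknowns, except possibly when $k_2=0$ and every floating entry lies in a segment. In that case there are at most as many equations as unknowns, and they are dependent, because those of the first kind and those of the second kind have the same sum. So a nonzero direction $d$ always exists.

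Let $\mu_+,\mu_->0$ be the first times at which a floating entry or a non-integer prefix sum becomes an integer, when we move along $d$ and $-d$ respectively. Move to $x'+\mu_+d$ with probability $\mu_-/(\mu_++\mu_-)$, and to $x'-\mu_-d$ otherwise. This preserves the expectation of every entry. Entries and prefix sums that are integers never change again, so the walk ends after at most $2nm$ steps. It ends at an allocation, and the marginals of this allocation are $x$.

A test keeps its value while it is heavy. From the first time it is not heavy, its value changes by at most the sum of its coefficients on the entries that are then floating. This proves (i). No prefix sum crosses an integer, so
\[
 \lfloor x_j(I)\rfloor\le|A_j\cap I|\le\lceil x_j(I)\rceil
\]
for every prefix $I$ of $K_j$. This proves (ii).

For (iii), let $Q$ consist of the first good of $K_j$ that is not in $A_j$, or be empty if there is none. A prefix $I$ that misses $Q$ is contained in $A_j$. A prefix that meets $Q$ contains at least $\lfloor x_j(I)\rfloor+1$ goods of $A_j\cup Q$. In both cases $|(A_j\cup Q)\cap I|\ge x_j(I)$. The restriction of $v_j$ to $K_j$ is a nonnegative combination of indicators of prefixes, and (iii) follows.
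\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eps/100$ and $\beta=2^{27}\delta^{-51}$, and set $C(\eps)=\lceil2\beta+2/\delta+1\rceil$.

\medskip
\noindent\emph{Case 1: $n\ge\delta^{-3}$.}
We use the market marginals $x$, so the mechanism is truthful by Lemma~\ref{lem:truthful}. An agent with zero valuation has no envy. If all valuations are zero, any lottery with marginals $x$ will do. Otherwise let $y,p,s_i,u_i$ refer to the market on $S$. Put $\tau=\delta\kappa^2\rho^3/2$ and
\[
 E=\{g:p_g>\delta\},\qquad B_i=\{g:y_{ig}>\tau\},\qquad K_i=E\cup B_i,
\]
with $B_i=\emptyset$ for $i\notin S$. Since $\|y_i\|\le1$, we have $|B_i|\le(\rho/\tau)^3=\beta$. Since $p\cdot x_j\le2$, we have $x_j(E)\le2/\delta$. By Lemma~\ref{lem:R}(a), $s_{ig}\le\delta y_{ig}$ whenever $g\notin B_i$. Therefore, for every good $g$,
\begin{equation}\label{eq:sparse}
 \sum_{i\in S:\ g\notin B_i}s_{ig}\le\delta\sum_{i\in S}y_{ig}\le\delta .
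\end{equation}

For each $j\in N$ we introduce the following tests, all supported on the entries $(j,g)$ with $g\notin K_j$:
\begin{itemize}
\item a price test, with coefficients $p_g$;
\item for each $i\in S$, a surplus test, with coefficient $s_{ig}$ if $g\notin B_i$ and $0$ otherwise;
\item if $j\in S$, a value test, with coefficients $v_{jg}/u_j$.
\end{itemize}
Consider an entry $(j,g)$ with $g\notin K_j$. Its price coefficient is at most $\delta$. Its surplus coefficients sum to at most $\delta$, by \eqref{eq:sparse}. Its value coefficient is at most $p_g+s_{jg}\le2\delta$, by Lemma~\ref{lem:kkt}. So Lemma~\ref{lem:round} applies with $\Lambda=4\delta$, and the mechanism outputs the resulting lottery.

Fix an outcome $A$ and agents $i\in S$ and $j\in N$. Let $T=(A_j\cap K_j)\cup B_i$. By Lemma~\ref{lem:round}(ii),
\[
 |T|\le x_j(E)+|B_j|+1+|B_i|\le C(\eps).
\]
The goods of $A_j\setminus T$ lie outside $K_j\cup B_i$. The inequality $v_i\le u_i(p+s_i)$, the price test, the surplus test of $i$ and Lemma~\ref{lem:prices} give
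\[
 v_i(A_j\setminus T)\le u_i\big((p+s_i)\cdot x_j+16\delta\big)\le(1+27\delta+\lambda_i)\,u_i .
\]
For her own bundle, we use Lemma~\ref{lem:round}(iii) on $K_i$ and the value test outside $K_i$. This gives a set $Q$ with $|Q|\le1$ and
\[
 v_i(A_i\cup Q)\ge v_i\cdot x_i-8\delta u_i\ge(1-17\delta+\lambda_i)\,u_i .
\]
Since $\lambda_i\ge0$, we conclude that $v_i(A_i\cup Q)\ge(1-44\delta)\,v_i(A_j\setminus T)\ge(1-\eps)\,v_i(A_j\setminus T)$.

\medskip
\noindent\emph{Case 2: $n<\delta^{-3}$.}
We use the fixed marginals $x_{jg}=1/n$, so the mechanism is truthful. Note that $8n^2\le C(\eps)$. If $m\le4n^2$, every allocation meets the guarantee. Otherwise let $K_i$ consist of the $4n^2$ most valuable goods of agent $i$, and let $\theta_i$ be her least value for a good in $K_i$.

For every $i$ with $\theta_i>0$ and every $j$, including $j=i$, take the test with coefficients $v_{ig}/\theta_i\le1$ on the entries $(j,g)$ with $g\notin K_i\cup K_j$. An agent with $\theta_i=0$ has no value outside $K_i$ and needs no test. Apply Lemma~\ref{lem:round} with $\Lambda=n$. In every outcome, for all $i,j$ and a suitable $Q$ with $|Q|\le1$,
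\[
 v_i\big(A_j\setminus(K_i\cup K_j)\big)\le\frac{v_i(M)-4n^2\theta_i}{n}+2n\theta_i
 =\frac{v_i(M)}n-2n\theta_i\le v_i(A_i\cup Q).
\]
Since $|K_i\cup K_j|\le8n^2$, the guarantee holds in this case too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Write $C=C(\eps)$ and $\omega=\max_gv_{ig}$. Fix an outcome and let $V=\max_jv_i(A_j)$. All goods are allocated, so $V\ge v_i(M)/n\ge(C+1)\omega/\eps$. Theorem~\ref{thm:main}, applied to a bundle of value $V$, gives
\[
 v_i(A_i)\ge(1-\eps)(V-C\omega)-\omega\ge(1-\eps)V-(C+1)\omega\ge(1-2\eps)V.\qedhere
\]
\end{proof}

\end{document}
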